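\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Hyodo-Kato isomorphism for dagger spaces, by a computation on polydisks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newcommand{\para}{\par\medskip\refstepcounter{satz}{\bf\thesatz}\ }
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\spm}{\operatorname{Sp}}
\newcommand{\spf}{\operatorname{Spf}}
\newcommand{\spwf}{\operatorname{Spwf}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\RG}{{\mathbb R}\Gamma}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\bD}{{\bf D}}
\newcommand{\tube}[1]{{]#1[}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosse-Kl\"onne's Hyodo-Kato isomorphism for dagger spaces with strictly semistable reduction $Y$. It covers non-proper $Y$, non-perfect residue fields, locally constant coefficients, the strata of $Y$ and the \v{C}ech spectral sequence. Rather than lifting $Y$ we embed it into affine space, where one contracting homotopy on power series suffices. As no smoothness is used, we obtain a functorial isomorphism for every subscheme of $Y$.
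\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $A_0\subset A$ be a totally ramified finite extension of complete discrete valuation rings of mixed characteristic, with fraction fields $K_0\subset K$ and arbitrary residue field $k$. Fix a uniformizer $\pi$ of $A$. The log point $S^0=(\spec(k),1\mapsto0)$ has the two thickenings
$$\fS^0=(\spf(A_0),1\mapsto0),\qquad \fS^\pi=(\spf(A),1\mapsto\pi).$$
For the special fibre of a semistable family, cohomology relative to $\fS^0$ carries Frobenius and monodromy, while cohomology relative to $\fS^\pi$ is the de Rham cohomology of the generic fibre. Hyodo and Kato \cite{HK} identified the two for proper families and perfect $k$. Grosse-Kl\"onne \cite{GK} removed both hypotheses by means of log rigid cohomology.

To state his result, let $\fX$ be a strictly semistable weak formal $A$-scheme, with generic fibre the $K$-dagger space $\fX_{\mathbb Q}$ and special fibre the $S^0$-log scheme $Y$. Let $F$ be a sheaf of finite dimensional $K$-vector spaces on $\fX_{\mathbb Q}$ which is constant on the tube of each irreducible component of $Y$, and let $E=sp_*F$ be its direct image under specialization. Write $Y^r$ for the disjoint union of the $r$-fold intersections of components. The covering of $Y$ by its components gives spectral sequences
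\begin{gather}
E_1^{rs}=F(\tube{Y^{r+1}}_\fX)\otimes_KH^s_{dR}(\tube{Y^{r+1}}_\fX)\Longrightarrow H^{r+s}_{dR}(\fX_{\mathbb Q},F),\tag{$*$}\\
E_1^{rs}=E(Y^{r+1})\otimes_{K_0}H^s_{rig}(Y^{r+1}/\fS^0)\Longrightarrow H^{r+s}_{rig}(Y/\fS^0,E),\tag{$**$}
\end{gather}
whose $E_1$-terms are to be read as products over the connected components of $Y^{r+1}$.

\begin{satz}\label{main} {\rm(\cite{GK} Theorem 0.1)} (a) For each intersection $M$ of irreducible components of $Y$, the choice of $\pi$ determines an isomorphism
$$\RG_{dR}(\tube{M}_\fX)=\RG_{rig}(M/\fS^\pi)\cong\RG_{rig}(M/\fS^0)\otimes_{K_0}K.$$
(b) It also determines an isomorphism
$$\RG_{dR}(\fX_{\mathbb Q},F)=\RG_{rig}(Y/\fS^\pi,E)\cong\RG_{rig}(Y/\fS^0,E)$$
and a compatible isomorphism of spectral sequences $(*)\cong(**)$.
\end{satz}

We deduce this from a more general statement. Call an $S^0$-log scheme $X$, locally of finite type over $k$, {\it of semistable type} if Zariski locally $X\to S^0$ has a diagonal map ${\mathbb N}\to{\mathbb N}^n$, $n\ge1$, as a chart. No smoothness or flatness is required. Every subscheme of $Y$ is of semistable type.

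\begin{satz}\label{general} Let $X$ be of semistable type and $E$ a locally constant sheaf of finite dimensional $K$-vector spaces on $X_{Zar}$. There is a $K$-linear isomorphism
$$\rho_X:\RG_{rig}(X/\fS^\pi,E)\cong\RG_{rig}(X/\fS^0,E),$$
functorial in $(X,E)$ and depending on no choice other than $\pi$.
\end{satz}

The proof in \cite{GK} passes through projective bundles over the strata $M$, assembled into a simplicial log scheme with boundary. It then replaces $M$ by its open part, using the comparison theorems of \cite{BC}, \cite{GKfin}, \cite{Kiehl}, and ends with K\"unneth formulas and a weak formal GAGA theorem. The crystalline constructions, from \cite{HK} to the recent integral one of Binda and Saito \cite{BS}, rest on Frobenius and assume $k$ perfect. The construction of Binda, Gallauer and Vezzani \cite{BGV} rests on rigid analytic motives.

Closest to the present paper is the work of Ertl and Yamada \cite{EY}, continued in \cite{Ya}, which gives the most direct construction we know of. Both $\fS^0$ and $\fS^\pi$ lie in the log affine line $\fS$ with coordinate $t$. Adapting a device of Kim and Hain \cite{KH}, they adjoin a variable $u$ with $du=\dlog(t)$ to the absolute log de Rham complex $\tilde\omega$ of a tube over $\fS$. Setting $u=0$ gives maps to the de Rham complexes of the fibres $t=0$ and $t=\pi$:
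$$\omega_0\longleftarrow\tilde\omega[u]\longrightarrow\omega_\pi.$$
They prove their comparison for strictly semistable log schemes over a perfect field, after developing a theory of non-adic weak formal schemes. We use their diagram. Our contribution is a proof that its arrows induce isomorphisms in cohomology which treats both arrows at once, in the generality of Theorem \ref{general}. It needs no Frobenius, no finiteness or comparison theorem, no K\"unneth formula and no new category of spaces. For the relation of this diagram to the maps of \cite{HK} and \cite{GK} when $k$ is perfect we refer to \cite{EY}; we neither use nor reprove it.

The main point is to embed $X$ into {\it affine space}, with $t=x_1\cdots x_n$. The tube is then a subset of a polydisk, and wherever some of the $x_j$ are small it is visibly a product with an open polydisk in these $x_j$. The geometry of $X$ is confined to the other factor, whose cohomology we never compute. Two cases with $t=x_1x_2$ and $a\in\{0,\pi\}$ show the whole argument.

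Case 1: $X$ is the origin, with tube $|x_1|,|x_2|<1$. The vector field $x_2\partial_2-x_1\partial_1$ is tangent to all fibres of $t$. Contraction with it removes the monomials $x_1^ix_2^j$ with $i\ne j$ from all three complexes. Only series in $t$ remain, and for these the assertion is immediate.

Case 2: $X$ is the axis $x_1=0$, with tube $|x_1|<1$, $|x_2|\le1$. Cover it by $|x_2|<1$ and $|x_2|\ge\lambda$, with $\lambda$ close to $1$. The first piece is case 1. On the second piece and on the overlap, the fibre $t=a$ is the section $x_1=a/x_2$ of a family of disks, and termwise integration in $x_1$ suffices.

Contraction with such vector fields is the classical way to compute log de Rham cohomology of polydisks; compare \cite{St} and \cite{GK} section 4. The covering in case 2 is in the spirit of the wide open coverings of curves in \cite{CI}.

Section 1 recalls the definition of log rigid cohomology. We include the standard proof that it is well defined, so that no result of \cite{GK} or \cite{EY} is used. Section 2 provides the embeddings. Section 3 derives both theorems from a local statement, which is proved in section 4.

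\medskip
{\it Notations:} Log structures are fine and have Zariski local charts, as do their morphisms. Schemes over $k$ are locally of finite type. Subschemes are locally closed and carry the induced log structure. We put $\fS=(\spwf(A_0[t]^\dagger),1\mapsto t)$ and regard $S^0$, $\fS^0$, $\fS^\pi$ as exact closed log subschemes of $\fS$. All radii lie in $|\overline K^\times|$. We write $\bD$ for the open unit disk and $\bD_\epsilon$ for the closed disk of radius $\epsilon$, both as dagger spaces.

\section{Log tubes and their cohomology}

\para\label{facts} We use the following foundational facts.

(A) Affinoid subdomains form a basis for the topology of an affinoid dagger space $\spm(B)$. For any $B$-module $L$, the presheaf $U\mapsto L\otimes_B{\cal O}(U)$ is acyclic for finite affinoid coverings, and so defines a sheaf without higher cohomology (\cite{GKdag} 2.6, 2.8).

(B) A morphism of weak formal schemes which is compatible with immersions of a $k$-scheme $V$, and \'etale near $V$, induces an isomorphism between the tubes of $V$. A locally finite closed covering of $V$ induces an admissible covering of its tube, as does an open covering. For rigid tubes see \cite{Be} 1.3.1, 1.1.14. The statements pass to dagger spaces by \cite{GKdag} 2.19(3),(4).

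(C) A strict log smooth (resp.\ log \'etale) morphism is smooth (resp.\ \'etale). An immersion locally has an {\it exactification}, that is, it factors as an exact immersion followed by a log \'etale morphism (\cite{Ka} 3.8, 4.10).

We add two elementary remarks.

(D) A presentation of a dagger algebra $B$ writes it as a direct limit of affinoid algebras $B_\nu$. The functions on $\bD_\epsilon^r\times\spm(B)$ are the series $\sum b_\alpha x^\alpha$ whose coefficients come from a single $B_\nu$ and satisfy $\|b_\alpha\|_\nu\,\delta^{|\alpha|}\to0$ for some $\delta>\epsilon$. This condition is preserved if we omit terms. It is also preserved if we divide $b_\alpha$ by non-zero integers $N_\alpha=O(|\alpha|)$, because the $p$-adic absolute values $|1/N_\alpha|$ grow at most polynomially.

(E) Let ${\cal C}$ be a bounded complex of sheaves on $U$. If its hypercohomology vanishes on all finite intersections of members of an admissible covering, then $\RG(U,{\cal C})=0$, by the \v{C}ech spectral sequence.

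In this section $a\in\{0,\pi\}$, and $E$ is a locally constant Zariski sheaf of finite dimensional vector spaces over $K_0$ (if $a=0$) or $K$ (if $a=\pi$). On a tube in a log smooth weak formal $\fS^a$-log scheme, $\Omega^\bullet$ is the log de Rham complex relative to $\fS^a$, and $E\otimes\Omega^\bullet$ is its tensor product with $sp^{-1}E$ over that field.

\begin{lem}\label{poin} Let $\gamma:\fV'\to\fV$ be a log smooth morphism of weak formal log schemes, compatible with exact immersions of an $S^0$-log scheme $V$.\\
(i) If $\gamma$ is log \'etale, then $\tube V_{\fV'}\cong\tube V_\fV$.\\
(ii) If $\fV$ is log smooth over $\fS^a$, then $\gamma^*:\RG(\tube V_\fV,E\otimes\Omega^\bullet)\to\RG(\tube V_{\fV'},E\otimes\Omega^\bullet)$ is an isomorphism.
\end{lem}

{\sc Proof:} Near $V$ the map $\gamma$ is strict, so (C) and (B) give (i). Assertion (ii) is local on $V$. We may therefore drop $E$ and choose functions $z_1,\ldots,z_c$ on $\fV'$, vanishing on $V$, such that $(\gamma,z):\fV'\to\fV\times{\bf A}^c$ is \'etale. Then $\tube V_{\fV'}=\tube V_\fV\times\bD^c$ by (B). Restriction to $z=0$ is left inverse to $\gamma^*$, and its kernel is the ideal ${\cal I}=(z,dz)$ of $\Omega^\bullet$. If $\iota$ is contraction with $\sum z_l\partial/\partial z_l$, then $d\iota+\iota d=N$ on terms of total degree $N$ in $z,dz$. By (D), applying $\iota/N$ termwise contracts the complex of sections of ${\cal I}$ over $W\times\bD^c_\epsilon$, for $W\subset\tube V_\fV$ affinoid and $\epsilon<1$. Now use (A) and (E).\hfill$\Box$

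\para\label{tubes} For an arbitrary immersion $V\to\fV$ one defines $\tube V_\fV$ locally as the tube in an exactification (cf.\ \cite{Sh} 2.2). Suppose $V'\to\fV'$ maps to $V\to\fV$, and let $\fE'$, $\fE$ be exactifications. Any exactification $\fE''$ of $V'\to\fE'\times_\fV\fE$ is log \'etale over $\fE'$, so \ref{poin}(i) gives a map
$$\tube{V'}_{\fE'}\cong\tube{V'}_{\fE''}\longrightarrow\tube V_\fE.$$
Exactifying a further fibre product shows that this map is independent of $\fE''$ and compatible with composition. Hence the local tubes and their de Rham complexes glue, and are functorial. If $\fV'\to\fV$ is log smooth then so is $\fE''\to\fE$. Thus \ref{poin}(ii) also holds for non-exact immersions.

\para\label{systems} Let ${\mathfrak T}$ be $\fS$ or $\fS^a$. An {\it embedding system} over ${\mathfrak T}$ for an $S^0$-log scheme $X$ is an open covering $X=\bigcup_{i\in I}V_i$, with $I$ ordered, together with exact ${\mathfrak T}$-immersions of the $V_i$ into log smooth weak formal ${\mathfrak T}$-log schemes $\fV_i$. For finite non-empty $H\subset I$ let $T_H$ be the tube of $V_H=\bigcap_{i\in H}V_i$ in the fibre product $\fV_H$ over ${\mathfrak T}$ of the $\fV_i$, $i\in H$. The $T_H$ form a simplicial dagger space $T_\bullet$ (without degeneracies). For ${\mathfrak T}=\fS^a$ one defines, as in \cite{GK},
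$$\RG_{rig}(X/\fS^a,E)=\RG(T_\bullet,E\otimes\Omega^\bullet),$$
and omits $E$ if it is constant of rank one.

Let $f:X'\to X$ be an $S^0$-morphism and choose an embedding system for $X'$ as well. The tubes $T_{H',H}$ of $V'_{H'}\cap f^{-1}V_H$ in $\fV'_{H'}\times_{\mathfrak T}\fV_H$ form a bisimplicial space with projections
\begin{gather}T'_\bullet\stackrel{q'}{\longleftarrow}T_{\bullet\bullet}\stackrel{q}{\longrightarrow}T_\bullet.\tag{$1$}\end{gather}
For ${\mathfrak T}=\fS^a$ the map $q'^*$ is an isomorphism on cohomology. Indeed, by \ref{poin}(ii) and \ref{tubes} we may replace $T_{H',H}$ by $sp^{-1}(f^{-1}V_H)\subset T'_{H'}$, and for fixed $H'$ these are the finite intersections of an admissible covering of $T'_{H'}$. Put $f^*=(q'^*)^{-1}q^*$. The same argument with three systems shows that this is compatible with composition. For $f={\rm id}$ it is an isomorphism, by symmetry. So $\RG_{rig}$ is canonically independent of the system, and functorial.

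\para\label{coeff} In the situation of Theorem \ref{main}, the sheaf $E=sp_*F$ is locally constant and $F=sp^{-1}E$. To see this, note that a connected subscheme $Z\subset Y$ has a connected tube: the completion of $\fX$ along $Z$ is normal and $A$-flat, so its functions are the rigid functions of absolute value $\le1$ on the tube (\cite{dJ} 7.4.1), and these include the idempotents. Each $y\in Y$ has a neighbourhood $V$ in which all non-empty intersections of components are connected and contain $y$. The transition matrices between trivializations of $F$ on the tubes of the components of $V$ are then constant, and form a cocycle on a simplex. So $F$ is constant on $\tube V_\fX$, and the claim follows.

For a subscheme $X\subset Y$ the single immersion $X\to\fX$ is an embedding system over $\fS^\pi$. Therefore
\begin{gather}\RG_{dR}(\tube X_\fX,F)=\RG_{rig}(X/\fS^\pi,E).\tag{$2$}\end{gather}

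\section{Embeddings into affine space}

\para For $n\ge1$ and $m\ge0$ let
$$\fA^{n,m}=\spwf(A_0[x_1,\ldots,x_n,y_1,\ldots,y_m]^\dagger),$$
with the log structure generated by $x_1,\ldots,x_n$. It is log smooth over $\fS$ via $t=x_1\cdots x_n$. Let $X$ be of semistable type and $V\subset X$ an affine open with a chart ${\mathbb N}\to{\mathbb N}^n$ as in the definition. Sending the $x_j$ to the generators of the chart and the $y_l$ to generators of the $k$-algebra ${\cal O}(V)$ defines an exact closed $\fS$-immersion $V\to\fA^{n,m}$. So $X$ has an embedding system over $\fS$ in which every $\fV_i$ is some $\fA^{n,m}$. We call such a system {\it standard}.

\begin{lem}\label{exact} Let $V$ be an $S^0$-log scheme with an exact $\fS$-immersion $V\to\fA^{n,m}$ and an $\fS$-morphism $V\to{\mathfrak P}$, where ${\mathfrak P}$ is a finite product over $\fS$ of spaces $\fA^{n',m'}$. Locally on $V$, the immersion $V\to\fA^{n,m}\times_\fS{\mathfrak P}$ has an exactification which is open in some $\fA^{n,m''}$.
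\end{lem}

{\sc Proof:} By induction we may take ${\mathfrak P}=\fA^{n',m'}$, with coordinates $x'_l$, $y'_l$. Near a point $v$ we can write $x'_l=w_lx^{\beta_l}$ in the log structure of $V$, with units $w_l$ and $\beta_l\in{\mathbb N}^n$. Since $\prod x'_l=t=\prod x_j$, the $j$-th entry of $\sum\beta_l$ is $1$ whenever $x_j$ vanishes at $v$. The other $x_j$ are units near $v$, so after changing the $w_l$ we may assume $\sum\beta_l=(1,\ldots,1)$. Then $\prod w_l=1$.

Let $\fE$ be the product of $\fA^{n,m}$ with the torus $\{w_1\cdots w_{n'}=1\}$ and the affine space with coordinates $y'_l$. It is open in $\fA^{n,m+m'+n'-1}$, and $V\to\fE$ is an exact immersion. The monomial map $\fE\to\fA^{n,m}\times_\fS{\mathfrak P}$ given by $x'_l=w_lx^{\beta_l}$ is bijective on the groups of Laurent monomials in $x,x'$ and in $x,w$. Hence it is log \'etale (\cite{Ka} 3.5).\hfill$\Box$

\section{The comparison isomorphisms}

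\para\label{cx} From now on tubes over $\fS$ are extended from $K_0$ to $K$. On a tube $T$ in a log smooth weak formal $\fS$-log scheme, let $\tilde\omega$ be the log de Rham complex relative to $K$ with trivial log structure. Put $\theta=\dlog(t)$. For $a\in\{0,\pi\}$ the ideal $(t-a,\theta)$ of $\tilde\omega$ is stable under $d$, because $dt=t\theta$. Following \cite{KH} and \cite{EY}, define
$$\omega_a=\tilde\omega/(t-a,\theta),\qquad\tilde\omega[u]=\bigoplus_{i\ge0}u^i\tilde\omega,\qquad d(u^i\eta)=u^id\eta+iu^{i-1}\theta\wedge\eta.$$
The direct sum is one of sheaves, and $u$ has degree $0$. Setting $u=0$ defines a morphism of complexes
$$e_a:\tilde\omega[u]\longrightarrow\omega_a,$$
compatible with the maps of tubes from \ref{tubes}.

An embedding system for $X$ over $\fS$ gives one over $\fS^a$ by base change. Its tubes, extended to $K$, are the closed subspaces $t=a$ of the $T_H$, and $\omega_a$ is the direct image of their de Rham complex. By (A), closed immersions and finite extensions of the ground field have no higher direct images on coherent modules. So for $E$ as in Theorem \ref{general},
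\begin{gather}\RG(T_\bullet,E\otimes_K\omega_a)=\RG_{rig}(X/\fS^a,E).\tag{$3$}\end{gather}

\begin{satz}\label{local} Let $V$ be any subscheme of the special fibre of $\fA^{n,m}$ on which $t$ vanishes, and let $T$ be its tube. For $a\in\{0,\pi\}$ the map $e_a:\RG(T,\tilde\omega[u])\to\RG(T,\omega_a)$ is an isomorphism.
\end{satz}

We postpone the proof to section \ref{secproof} and first draw the consequences.

\medskip
{\sc Proof of \ref{general}:} Choose a standard embedding system for $X$. By \ref{exact}, each $V_H$ is covered by open subschemes on which $E$ is constant and whose tubes are of the kind considered in \ref{local}. Finite intersections of these open subschemes have the same two properties. By \ref{local} and (E), $1\otimes e_a$ induces an isomorphism in cohomology on each $T_H$, hence on $T_\bullet$. With $(3)$ we obtain isomorphisms
\begin{gather}\RG_{rig}(X/\fS^\pi,E)\stackrel{e_\pi}{\longleftarrow}\RG(T_\bullet,E\otimes_K\tilde\omega[u])\stackrel{e_0}{\longrightarrow}\RG_{rig}(X/\fS^0,E),\tag{$4$}\end{gather}
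natural in $E$. Put $\rho_X=e_0e_\pi^{-1}$.

Given $f:X'\to X$ and standard systems for both, form $(1)$ over $\fS$. Lemma \ref{exact} also applies to the $T_{H',H}$, so $e_0$ and $e_\pi$ are isomorphisms on the cohomology of $T_{\bullet\bullet}$ too. They commute with $q^*$ and $q'^*$, whence $\rho_{X'}f^*=f^*\rho_X$. The case $f={\rm id}$ shows that $\rho_X$ is independent of the system.\hfill$\Box$

\medskip
{\sc Proof of \ref{main}:} Combine $(2)$ with \ref{general}. Taking $X=M$ and constant coefficients $K$ gives (a), since $K/K_0$ is finite. Taking $X=Y$ gives the isomorphism in (b).

This isomorphism is a chain of maps, namely those in $(1)$, $(3)$ and $(4)$. Each is induced by a morphism of complexes on simplicial dagger spaces, compatible with specialization to $Y$. By (B), the preimages of the components of $Y$ cover each of these spaces admissibly. So every map of the chain induces a morphism of \v{C}ech spectral sequences. On $E_1$-terms it is the product of the corresponding maps for the intersections $M$ of components, with the restricted embedding systems, and is therefore an isomorphism. Since $E$ is constant on each $M$, the spectral sequences at the two ends are $(*)$ and $(**)$.\hfill$\Box$

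\section{The proof of Theorem \ref{local}}\label{secproof}

\para We work in the closed unit polydisk over $K$ with coordinates $x_1,\ldots,x_n$, $y_1,\ldots,y_m$, and fix $a\in\{0,\pi\}$. Call an admissible open subset $U$ {\it good} if $\RG(U,e_a)$ is an isomorphism. By (E), applied to the cone of $e_a$, a set is good if it has an admissible covering all of whose finite intersections are good.

\begin{lem}\label{box} Let $1\le r\le n$ and $\epsilon<1$. Let $\spm(B)$ be an affinoid subdomain of the polydisk with coordinates $x_{r+1},\ldots,x_n,y_1,\ldots,y_m$. Suppose that $g=x_{r+1}\cdots x_n$ is a unit of $B$ and that $|a/g|<\epsilon^r$ on $\spm(B)$. Then $U=\bD^r_\epsilon\times\spm(B)$ is good.
\end{lem}

{\sc Proof:} Put $\Omega=\Gamma(U,\tilde\omega)$. It is the exterior algebra over ${\cal O}(U)$ on the closed forms
$$\theta_1=\theta,\qquad\theta_j=\dlog(x_j)\quad(2\le j\le n),\qquad dy_1,\ldots,dy_m.$$
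Let $C\subset\Omega$ be the exterior algebra over $B$ on all of these except $\theta$. It is a subcomplex. By (A) we must show that $\Omega[u]\to\Omega/(t-a,\theta)$ is a quasi-isomorphism. We show that $C$ maps quasi-isomorphically to both sides.

{\it Step 1: The homotopy.} Put $\Omega_0=C\oplus\theta\wedge C$. Each element of $\Omega$ is uniquely a series $\sum_{\alpha\in{\mathbb N}^r}x^\alpha\eta_\alpha$ with $\eta_\alpha\in\Omega_0$. The differential acts termwise:
$$d(x^\alpha\eta)=x^\alpha\Big(d\eta+\Big(\sum_{j=1}^r\ell_j(\alpha)\theta_j-\alpha_1\dlog(g)\Big)\wedge\eta\Big),$$
where $\ell_1(\alpha)=\alpha_1$ and $\ell_j(\alpha)=\alpha_j-\alpha_1$ for $2\le j\le r$. For $j\le r$ let $\iota_j$ be the contraction which sends $\theta_j$ to $1$ and the other basis forms to $0$. Neither $dB$ nor $\dlog(g)$ involves $\theta_1,\ldots,\theta_r$, so
$$d\iota_j+\iota_jd=\ell_j(\alpha)\qquad\mbox{on }x^\alpha\Omega_0.$$
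For $\alpha\ne0$ let $j$ be the largest index with $\ell_j(\alpha)\ne0$, and put $h=\iota_j/\ell_j(\alpha)$ on $x^\alpha\Omega_0$. By (D) this defines an operator $h$ on the subcomplex $\Omega_+$ of series with $\eta_0=0$, and $dh+hd=1$.

{\it Step 2: $C\to\Omega[u]$.} We have $\Omega[u]=\Omega_0[u]\oplus\Omega_+[u]$ as complexes. The degree in $u$ defines an exhaustive increasing filtration of $\Omega_+[u]$, indexed by ${\mathbb N}$, whose graded pieces are the acyclic complex $\Omega_+$. So $\Omega_+[u]$ is acyclic. The complex $\Omega_0[u]$ is the tensor product of $C$ with the polynomial de Rham complex $K[u]\to K[u]\,du$, which is a resolution of $K$.

{\it Step 3: $C\to\Omega/(t-a,\theta)$.} By (D) we have $\Omega=P\oplus Q$, where $P$ consists of the series involving only exponents with $\alpha_1=\cdots=\alpha_r$, and $Q$ of those involving no such exponent. Put $\tau=x_1\cdots x_r$, so that $t=g\tau$. Both summands are stable under $d$ and under multiplication by $t$ and $\theta$.

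On $Q\subset\Omega_+$ the index $j$ in the definition of $h$ is at least $2$. For such $j$ we have $\iota_j\theta=0$, and $\ell_j(\alpha)$ does not change when $(1,\ldots,1)$ is added to $\alpha$. So on $Q$ the operator $h$ anticommutes with $\theta$ and commutes with $t$. It therefore contracts $Q/(t-a,\theta)Q$.

On the other hand $P=R\otimes_B\Omega_0$, where $R$ is the ring of functions on the relative disk $\bD_{\epsilon^r}\times\spm(B)$ with coordinate $\tau$. As $|a/g|<\epsilon^r$, the function $\tau-a/g=(t-a)/g$ is another coordinate on this disk. Hence $R/(t-a)=B$ and $P/(t-a,\theta)P=\Omega_0/(\theta)=C$.\hfill$\Box$

\medskip
{\sc Proof of \ref{local}:} Choose a radius $\lambda<1$ with $|a|<\lambda^n$.

{\it Step 1:} Let $\emptyset\ne J\subset\{1,\ldots,n\}$. Let $W$ be admissible open in the polydisk with coordinates $x_i$ ($i\notin J$) and $y_l$, and suppose $|x_i|\ge\lambda$ on $W$ for all $i\notin J$. We claim that $\bD^J\times W$ is good. We may assume $J=\{1,\ldots,r\}$. The sets $\bD_\epsilon^r\times\spm(B)$, with $\lambda\le\epsilon<1$ and $\spm(B)\subset W$ an affinoid subdomain, form an admissible covering which is stable under finite intersections. On them $|a/g|<\lambda^r\le\epsilon^r$, so they are good by \ref{box}.

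{\it Step 2:} Suppose some $x_j$, say $x_1$, vanishes on $V$, so that $|x_1|<1$ on $T$. For subsets $J$ containing $1$ put
$$U_J=\{z\in T;\quad|x_j(z)|<1\mbox{ for }j\in J,\quad|x_i(z)|\ge\lambda\mbox{ for }i\notin J\}.$$
This covering of $T$ is admissible: it is refined by the finite covering obtained by imposing, for each $i\ge2$, either $|x_i|\le\lambda$ or $|x_i|\ge\lambda$. Consider $U=U_{J_1}\cap\ldots\cap U_{J_s}$ and $J=J_1\cap\ldots\cap J_s$. Then $1\in J$, and $|x_i|\ge\lambda$ on $U$ for all $i\notin J$. Moving the coordinates $x_j$, $j\in J$, of a point of $U$ within $\bD$ does not change its specialization. So the point stays in $T$, and hence in $U$. Thus $U=\bD^J\times W$, where $W$ is the intersection of $U$ with $\{x_j=0\mbox{ for }j\in J\}$. By step 1 every such $U$ is good, and therefore so is $T$.

{\it Step 3:} In general $x_1\cdots x_n$ vanishes on $V$. By (B), the tubes of the closed subschemes $V\cap\{x_j=0\}$ form an admissible covering of $T$. Its finite intersections are tubes of subschemes on which some $x_j$ vanishes. They are good by step 2, so $T$ is good.\hfill$\Box$

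\begin{thebibliography}{99}

\bibitem{BC} {\it F. Baldassarri and B. Chiarellotto}, Algebraic versus rigid cohomology with logarithmic coefficients, in: Barsotti Symposium in Algebraic Geometry, Academic Press (1994), 11--50.

\bibitem{Be} {\it P. Berthelot}, Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie, Pr\'epublication IRMAR 96-03 (1996). See also {\it B. Le Stum}, Rigid Cohomology, Cambridge Tracts in Math.\ 172 (2007), chapter 2.

\bibitem{BGV} {\it F. Binda, M. Gallauer and A. Vezzani}, Motivic monodromy and $p$-adic cohomology theories, arXiv:2306.05099.

\bibitem{BS} {\it F. Binda and S. Saito}, An integral Hyodo--Kato isomorphism, arXiv:2609.00723.

\bibitem{CI} {\it R. Coleman and A. Iovita}, The Frobenius and monodromy operators for curves and abelian varieties, Duke Math.\ J. {\bf 97} (1999), 171--215.

\bibitem{dJ} {\it A. J. de Jong}, Crystalline Dieudonn\'e module theory via formal and rigid geometry, Publ.\ Math.\ IH\'ES {\bf 82} (1995), 5--96.

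\bibitem{EY} {\it V. Ertl and K. Yamada}, Rigid analytic reconstruction of Hyodo--Kato theory, arXiv:1907.10964.

\bibitem{GKdag} {\it E. Grosse-Kl\"onne}, Rigid analytic spaces with overconvergent structure sheaf, J. reine angew.\ Math.\ {\bf 519} (2000), 73--95.

\bibitem{GKfin} {\it E. Grosse-Kl\"onne}, Finiteness of de Rham cohomology in rigid analysis, Duke Math.\ J. {\bf 113} (2002), 57--91.

\bibitem{GK} {\it E. Grosse-Kl\"onne}, Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space, J. Algebraic Geom.\ {\bf 14} (2005), 391--437; arXiv:1408.3346.

\bibitem{HK} {\it O. Hyodo and K. Kato}, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque {\bf 223} (1994), 221--268.

\bibitem{Ka} {\it K. Kato}, Logarithmic structures of Fontaine-Illusie, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ.\ Press (1989), 191--224.

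\bibitem{Kiehl} {\it R. Kiehl}, Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper, Publ.\ Math.\ IH\'ES {\bf 33} (1967), 5--20.

\bibitem{KH} {\it M. Kim and R. Hain}, A de Rham--Witt approach to crystalline rational homotopy theory, Compos.\ Math.\ {\bf 140} (2004), 1245--1276.

\bibitem{Sh} {\it A. Shiho}, Crystalline fundamental groups II: log convergent cohomology and rigid cohomology, J. Math.\ Sci.\ Univ.\ Tokyo {\bf 9} (2002), 1--163.

\bibitem{St} {\it J. Steenbrink}, Limits of Hodge structures, Invent.\ Math.\ {\bf 31} (1976), 229--257.

\bibitem{Ya} {\it K. Yamada}, Hyodo--Kato theory with syntomic coefficients, arXiv:2005.05694.

\end{thebibliography}
\end{document}
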